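# The Effective Sample Size for Valid Inference After Random Effect Selection in Linear Mixed Models of Any Design

Claude

*Autonomous unpublished manuscript*

The Bayesian information criterion (BIC) is routinely used to choose the random effects of a multilevel model, after which the fixed effects are tested as if no choice had been made. We determine which penalties leave these tests valid in Gaussian linear mixed models of arbitrary design. The answer depends on one number $\nu$, the smallest Satterthwaite degrees of freedom of the design. With $k$ covariance parameters and restricted maximum likelihood, any selection that gives up at most $\lambda$ in deviance yields a Wald statistic within $C\sqrt{k(k+\lambda)/\nu}$ of normality. This finite-sample bound is uniform over the parameter space, including singular and nearly singular random effect covariance matrices. If $\nu\to\infty$ and $\lambda/\nu\to\rho$, the worst Type I error rate over all designs with $k$ fixed tends exactly to $2\Phi\{-\zeta/\sqrt{F}\}$, where $\zeta$ is the nominal critical value and $F\ge1$ solves $F-1-\log F=\rho$. In regular nested and cross-classified designs, $\nu$ is of the order of the smallest number of units at any level. There, a diverging penalty preserves validity if and only if it is of smaller order than that number. The penalty $\log\nu$ gives both consistent selection and valid inference, whereas the log of the total sample size can drive the error rate to one.

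## 1 Introduction

Multilevel models (MLMs), or linear mixed models, are usually analyzed in two steps. The random effects are chosen first, often by BIC (Schwarz, 1978), and the fixed effects are then tested in the chosen model. The first step requires a sample size for the penalty, and clustered data offer several. Pauler (1998), Jones (2011), and Delattre, Lavielle, and Poursat (2014) proposed different effective sample sizes. Cho, Wu, and Naveiras (2022) derived a criterion, $\mathrm{BIC}_E$, for level-specific effects in two-level nested models. Its form depends on the unknown rank of the random effect covariance matrix. They left open nearly singular matrices, as well as designs with more levels, crossed factors, or correlated errors.

These proposals aim to approximate a Bayes factor. They do not say what the penalty does to the second step, and that question has divided applied researchers. Barr, Levy, Scheepers, and Tily (2013) recommended keeping the maximal random effect structure. Matuschek, Kliegl, Vasishth, Baayen, and Bates (2017) replied that selection can improve power while keeping the error rate under control. Both arguments rest on simulations of particular designs. Gurka, Edwards, and Muller (2011) showed that an underspecified covariance model inflates the error rate even in large samples. Exact calculations exist for pooling mean squares in balanced analysis of variance (Bozivich, Bancroft, & Hartley, 1956).

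General theory points in two directions. Consistent selection of regression coefficients destroys uniform validity (Leeb & Pötscher, 2005). On the other hand, selection has no first-order effect in regular models when the selected parameters are orthogonal to the target (Hjort & Claeskens, 2003). That argument assumes a single convergence rate, whereas in an MLM with large clusters a variance close to zero can change a standard error many times over.

Work on MLMs has not closed this gap. Claeskens, Reluga, and Sperlich (2021) and Rügamer, Baumann, and Greven (2022) construct modified procedures that condition on a selection. Asymptotic theory for crossed designs concerns a given model at interior parameter values (Jiang, Wand, & Ghosh, 2024; Lyu, Sisson, & Welsh, 2024). The closest result is that of Ekvall and Bottai (2025), who bound the non-normality of the score at the true parameter, uniformly up to the boundary, by a ratio of matrix norms. Our effective sample size is built from a version of their ratio. Their results do not concern the global likelihood maximizer, selection, or the Wald test.

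The purpose of this paper is to find the sample size against which a penalty must be measured if the usual two-step analysis is to be valid. We give a finite-sample bound for every design and the exact limiting worst-case error rate. For regular nested and crossed designs we give a necessary and sufficient condition on the penalty. As far as we know, none of these was previously available.

Section 2 defines the selection rules and the effective sample size. Section 3 treats arbitrary designs. Section 4 evaluates the effective sample size in nested and cross-classified designs and proves the converse. Section 5 gives numerical values, and Section 6 concludes.

## 2 Information Criteria and the Effective Sample Size

### 2.1 Model and Selection Rules

Let
$$y\sim N(X\beta,V_0),$$
where $X$ is $N\times p$ of rank $p$. The matrix $V_0$ belongs to a known set $\mathcal V$ of positive definite matrices, called the *maximal model*. Its linear span $\mathcal E$ has dimension $k$. The main example is
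$$V=\sigma^2I+\sum_l Z_l(I\otimes\Psi_l)Z_l',\qquad \sigma^2>0,\quad \Psi_l\succeq0,$$
with arbitrary design matrices $Z_l$. We do not require $\mathcal V$ to be convex, so structured $\Psi_l$ and correlated errors over a fixed set of occasions are included.

Let the orthonormal columns of $K$ span the orthogonal complement of the columns of $X$. The deviance, with $\beta$ eliminated, is
$$D(V)=y'K(K'VK)^{-1}K'y+\begin{cases}\log\det K'VK&\text{for restricted maximum likelihood (REML)},\\ \log\det V&\text{for maximum likelihood (ML).}\end{cases}$$
Both versions depend on $y$ only through $K'y$.

The candidates are finitely many subsets $\mathcal V_m\subset\mathcal V$, one of which is $\mathcal V$ itself. An *information criterion* assigns them nonrandom penalties $\mathrm{pen}(m)$. It returns a pair $(\hat m,\hat V)$, measurable in $K'y$, that minimizes $D(V)+\mathrm{pen}(m)$ over $V\in\mathcal V_m$ to within 1. Let $\lambda$ be the penalty of the maximal model minus the smallest penalty. Then
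$$D(\hat V)\le\inf_{V\in\mathcal V}D(V)+\lambda+1. \tag{1}$$
Backward elimination by likelihood ratio tests also satisfies (1), with $\lambda$ the sum of the critical values.

For a contrast $c\ne0$, put
$$a(V)=V^{-1}X(X'V^{-1}X)^{-1}c,\qquad v(V)=c'(X'V^{-1}X)^{-1}c=a(V)'Va(V).$$
The Wald statistic, centered at the true value, is
$$T(V)=\frac{a(V)'y-c'\beta}{\sqrt{v(V)}}.$$
The analyst reports $T(\hat V)$ and compares it with $\zeta=\Phi^{-1}(1-\alpha/2)$.

### 2.2 The Effective Sample Size

For $V\in\mathcal V$ and $E\in\mathcal E$, define
$$|E|_V=\max_{a\ne0}\frac{|a'Ea|}{a'Va},\qquad \|E\|_V^2=\operatorname{tr}\big[\{(K'VK)^{-1}K'EK\}^2\big].$$
The first quantity is the largest relative change that $E$ makes in any variance. The second is twice the REML information in the direction $E$. The **effective sample size** is
$$\nu=\inf_{V\in\mathcal V}\ \inf_{0\ne E\in\mathcal E}\frac{\|E\|_V^2}{|E|_V^2}. \tag{2}$$
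It depends on the design and not on the unknown parameters. We assume $\nu>0$.

The degrees of freedom that Satterthwaite (1946) assigns to an estimate of $a'Va$, computed from the inverse REML information, equal $\inf_E\|E\|_V^2(a'Va)^2/(a'Ea)^2$. Thus $\nu$ is the smallest such number over all linear statistics and all parameter values.

As an example, take $J$ clusters of common size $n\ge2$, a random intercept, and $X=\mathbf 1$. A direction $E$ has relative eigenvalues $e_w$ within clusters and $e_b$ between clusters. Then $\|E\|_V^2=(N-J)e_w^2+(J-1)e_b^2$, so $\nu=J-1$.

To treat both deviances together, put $\kappa=k$ for REML and $\kappa=k+p^2/\nu$ for ML. The letter $C$ denotes an absolute constant unless stated otherwise.

## 3 Inference After Selection in an Arbitrary Design

### 3.1 The Distance Between Two Covariance Matrices

For $V\in\mathcal V$, let $\gamma_+$ and $\gamma_-$ be the largest and smallest values of $a'V_0a/a'Va$, and put
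$$t=t(V)=\max\{\log\gamma_+,\,-\log\gamma_-\}.$$
Every variance computed under $V$ is then correct to within a factor $e^{t}$. The eigenvalues $\gamma_i$ of $(K'VK)^{-1}K'V_0K$ lie in $[\gamma_-,\gamma_+]$. Define
$$R(V)=\sum_i\log\cosh\big(\tfrac12\log\gamma_i\big),\qquad f(\gamma)=\gamma-1-\log\gamma .$$

**Lemma 1.** *For every $V\in\mathcal V$,*
$$R(V)\ge\tfrac{\nu}{9}\min\{t,t^2\},\qquad \|V-V_0\|_{V_0}^2\le9e^{2t}R(V).$$
*If $\gamma_+>1$, then also $\sum_if(\gamma_i)\ge\nu f(\gamma_+)$.*

*Proof.* With $x=\gamma-1$,
$$f(\gamma)=x^2\int_0^1\frac{u\,du}{1+ux},\qquad \log\cosh\big(\tfrac12\log\gamma\big)=\frac{x^2}{4}\int_0^1\frac{u\,du}{(1+ux)(1+ux/2)}.$$
If $g$ is either function, $g(\gamma)/(\gamma-1)^2$ is therefore decreasing. Suppose $\gamma_+>1$. By (2),
$$\sum_i(\gamma_i-1)^2=\|V_0-V\|_V^2\ge\nu(\gamma_+-1)^2,$$
and hence $\sum_ig(\gamma_i)\ge\nu g(\gamma_+)$. This proves the last claim.

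The function $R$ is symmetric in $V$ and $V_0$, so the same argument gives $R\ge\nu\log\cosh(t/2)$. The first claim follows from $\log\cosh(u/2)\ge\min\{|u|,u^2\}/9$. The second follows from this inequality and $(e^u-1)^2\le e^{2t}\min\{1,u^2\}$ for $|u|\le t$. ∎

### 3.2 The Deviance

The deviance may have several local minima, so we need a bound over the whole maximal model. We use fractional moments of the likelihood ratio over small cells, in the manner of Wong and Shen (1995).

**Lemma 2.** *There is an absolute constant $C_0$ such that, if $\nu\ge C_0\kappa$ and $x\ge0$, then with probability at least $1-e^{-x}$,*
$$D(V)-D(V_0)\ge\tfrac14R(V)-C(\kappa+x)\qquad\text{for all }V\in\mathcal V.$$

*Proof.* Take $C_0=1296$ and consider REML first. Let $p_V$ be the density of $K'y$ and $L(V)=p_V/p_{V_0}$. A Gaussian integral gives $\mathrm E\,L(V)^{1/2}=e^{-R(V)/2}$.

*One cell.* Fix $V_1\in\mathcal V$ and consider the cell $\{V\in\mathcal V:\|V-V_1\|_{V_1}\le\sqrt k\}$. Put $W_1=K'V_1K$, $w=W_1^{-1/2}K'y$, and
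$$\Delta=W_1^{-1/2}K'(V-V_1)KW_1^{-1/2}.$$
These matrices lie in a $k$-dimensional space on which $\|\Delta\|_{op}\le\|\Delta\|_F/\sqrt\nu$, by (2). Thus $\|\Delta\|_F\le\sqrt k$ implies $\|\Delta\|_{op}\le1/8$. Since $I-(I+\Delta)^{-1}\preceq\Delta$ and $-\log(1+u)\le-u+u^2$ for $|u|\le1/2$,
$$2\log(p_V/p_{V_1})\le w'\Delta w-\operatorname{tr}\Delta+k .$$

The form $w'\Delta w-\operatorname{tr}\Delta$ is linear in $\Delta$. Its supremum over the ball $\|\Delta\|_F\le\sqrt k$ is therefore at most twice its maximum over a net of at most $5^k$ points of the ball. Under $p_{V_1}$ the vector $w$ is standard normal, and $\exp\{2(w'\Delta w-\operatorname{tr}\Delta)\}$ has mean at most $e^{8k}$. Hence $G=\sup_{\text{cell}}p_V/p_{V_1}$ satisfies
$$\mathrm E\{L(V_1)G^2\}\le e^k5^ke^{8k}\le e^{11k}.$$
By Hölder's inequality,
$$\mathrm E\sup_{\text{cell}}L^{2/3}=\mathrm E\big[\{L(V_1)G^2\}^{1/3}\{L(V_1)^{1/2}\}^{2/3}\big]\le e^{4k-R(V_1)/3}. \tag{3}$$

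*Counting cells.* For $j=1,2,\dots$, consider the shell $j-1\le R(V)<j$. By Lemma 1, on this shell $t(V)\le t_j=1+9j/\nu$ and $\|V-V_0\|_{V_0}\le3e^{t_j}\sqrt j$. Choose a maximal subset of the shell that is $e^{-t_j}\sqrt k$-separated in $\|\cdot\|_{V_0}$. The cells centered at its points cover the shell, because $\|\cdot\|_{V_1}\le e^{t_j}\|\cdot\|_{V_0}$ for $V_1$ in the shell. By comparing volumes, the logarithm of their number is at most
$$k\log\big(1+6e^{2t_j}\sqrt{j/k}\big)\le2k+\frac{18kj}{\nu}+6\sqrt{jk}\le\frac j{12}+Ck .$$
Summing (3) over cells and shells gives
$$\mathrm E\sup_{V}L(V)^{2/3}e^{R(V)/6}\le e^{Ck}\sum_je^{-j/12}\le e^{C'k}.$$
By Markov's inequality, with probability at least $1-e^{-x}$ we have $D(V)-D(V_0)\ge R(V)/2-C(k+x)$ for all $V$.

*Maximum likelihood.* Up to a constant, the ML deviance is the REML deviance minus $\log\det X'V^{-1}X$. This lowers $D(V)-D(V_0)$ by at most $p\,t(V)$. The condition $\nu\ge C_0\kappa$ gives $p\le\nu/36$. Considering $t\le1$ and $t>1$ separately, Lemma 1 then gives $pt\le R/4+9p^2/\nu$. ∎

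### 3.3 The Wald Statistic

We use two standard chaining bounds (van der Vaart & Wellner, 1996, Section 2.2 and Appendix A.2). Let $Y(u)$ be a centered process with continuous paths and $Y(0)=0$. Suppose it is indexed by a subset of the ball of radius $r$ in a $k$-dimensional normed space, and that its increments have standard deviation at most $b\|u-u'\|$.

- **(A)** If $Y$ is Gaussian, then $\sup|Y|\le Cbr\sqrt{k+x}$ with probability at least $1-e^{-x}$.
- **(B)** If each $Y(u)$ is a linear form or a centered quadratic form in one Gaussian vector, then $\mathrm E\sup Y^2\le C_{k,r}b^2$. Moreover, $b^{-1}\mathrm E\sup_{\|u-u'\|\le\delta}|Y(u)-Y(u')|$ tends to zero as $\delta\to0$, at a rate depending only on $k$ and $r$.

Bound (B) applies because the subexponential norm of such a form is at most a constant times its standard deviation.

**Theorem 1.** *Let $\hat V\in\mathcal V$ be any measurable function of $y$ that satisfies (1). For every design, every $V_0\in\mathcal V$, every $\beta$, and every contrast,*
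$$\sup_w\big|P\{T(\hat V)\le w\}-\Phi(w)\big|\le C\sqrt{\frac{k(\kappa+\lambda)}{\nu}} .$$

The theorem covers even an analyst who inspects all fits satisfying (1) and reports the smallest $p$ value.

*Proof.* All the quantities involved are invariant under invertible linear transformations of $y$, apart from an additive constant in $D$. We may therefore assume $V_0=I$, $\beta=0$, $X'X=I$, and $\|c\|=1$. Put $z=K'y$.

As in Kackar and Harville (1984), write
$$T(V)=\frac{\xi+\delta(V)}{\sqrt{v(V)}},\qquad \xi=c'X'y,\qquad \delta(V)=\{a(V)-a(I)\}'y .$$
Since $X'a(V)=c$ for every $V$, the process $\delta$ is a function of $z$. The variable $\xi$ is standard normal and independent of $z$. Also $|\log v(V)|\le t(V)$.

Let $\bar t$ and $\bar\delta$ be the suprema of $t(V)$ and $|\delta(V)|$ over $\{V:D(V)<D(I)+\lambda+2\}$. This set contains $\hat V$, and both suprema are functions of $z$. Conditioning on $z$ and using $\sup_w|\Phi(we^u)-\Phi(w)|\le|u|$, we obtain
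$$\sup_w|P\{T(\hat V)\le w\}-\Phi(w)|\le C\,\mathrm E\min\{1,\bar t+\bar\delta\}. \tag{4}$$

Put $\eta_x=C_1\sqrt{(\kappa+\lambda+x)/\nu}$, with $C_1$ a large absolute constant. If $\eta_x\le1$, Lemmas 1 and 2 give $\bar t\le\eta_x$ with probability at least $1-e^{-x}$. On $\{t(V)\le1\}$, the matrices $V$ and $X'V^{-1}X$ have their eigenvalues in $[e^{-1},e]$, so
$$\|a(V)-a(V')\|\le C\|V-V'\|_{op}.$$
The set $\{t(V)\le\eta_x\}$ lies in the operator-norm ball of radius $2\eta_x$ about $I$. By (A),
$$\min\{1,\bar t+\bar\delta\}\le C\eta_x\sqrt{k+x}$$
with probability at least $1-2e^{-x}$. This bound is trivial when $\eta_x>1$. Integrating over $x$ and substituting in (4) completes the proof. ∎

### 3.4 The Exact Worst-Case Error Rate

For $\rho\ge0$, let $F(\rho)$ be the root in $[1,\infty)$ of $f(F)=\rho$.

**Theorem 2.** *Consider any sequence of designs, parameter values, contrasts, and information criteria with $k$ fixed, $\nu\to\infty$, $\kappa/\nu\to0$, and $\lambda/\nu\to\rho<\infty$. Then*
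$$\gamma_+(\hat V)\le F(\rho)+o_p(1),\qquad \limsup P\{|T(\hat V)|>\zeta\}\le2\Phi\Big(-\frac{\zeta}{\sqrt{F(\rho)}}\Big). \tag{5}$$
*Neither bound can be improved, even in the balanced two-level random-intercept model. In that model, with $J,n\to\infty$, the worst-case error rate tends to one if $\lambda/\nu\to\infty$.*

The difficulty is that, for $\rho>0$, the term $\delta(\hat V)$ is not negligible and depends on the residuals that drive the selection. We show that the two decouple.

*Proof.* Normalize as in Theorem 1. Constants may now depend on $k$ and $\rho$. Put $\Gamma(V)=(K'VK)^{-1}$ and $u(V)=a(V)/\sqrt{v(V)}$. Then $T(V)=u(V)'y$ and $\|u(V)\|^2\le\gamma_+(V)$.

By Lemma 2 with $x=\sqrt\nu$, with probability tending to one $\hat V$ lies in
$$\mathcal K=\{V\in\mathcal V:R(V)\le(4\rho+1)\nu\}.$$
By Lemma 1, $t$ is bounded on $\mathcal K$, and $\mathcal K$ is bounded in the Euclidean distance $d(V,V')=\|V-V'\|_I/\sqrt\nu$. By (2), $d(V,V')\ge\|V-V'\|_{op}$. Consequently, on $\mathcal K$,
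$$\|\Gamma(V)-\Gamma(V')\|_{op}+\nu^{-1/2}\|\Gamma(V)-\Gamma(V')\|_F+\|u(V)-u(V')\|\le C\,d(V,V'). \tag{6}$$

*Step 1: The variance inflation.* By (6) and (B),
$$\mathrm E\sup_{\mathcal K}\big[z'(\Gamma-I)z-\operatorname{tr}(\Gamma-I)\big]^2\le C\nu . \tag{7}$$
Hence, uniformly on $\mathcal K$,
$$D(V)-D(I)=\sum_if(\gamma_i)+o_p(\nu).$$
For ML, the remainder includes a term of order $p=o(\nu)$. By (1), we get $\sum_if(\gamma_i)\le\rho\nu+o_p(\nu)$ at $\hat V$. Lemma 1 now gives the first part of (5).

*Step 2: Near minimizers are close to one another.* This step is a quantitative relative of the uniqueness argument of Kim and Pollard (1990). Minimized over the candidates containing $V$, the criterion equals
$$Q(V;z)=z'\{\Gamma(V)-I\}z+h(V)$$
plus a term free of $V$, where $h$ is nonrandom. Put
$$\psi(z)=\inf_{\mathcal K}Q(\cdot\,;z),\qquad \mathcal N_b(z)=\{V\in\mathcal K:Q(V;z)\le\psi(z)+b\}.$$
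We claim that, for each fixed $b$, the $d$-diameter of $\mathcal N_b(z)$ tends to zero in probability.

Take $M=K'EK$ with $E\in\mathcal E$ and $\|M\|_F=1$. Define
$$s(V)=\nu^{-1/2}\operatorname{tr}[\{\Gamma(V)-I\}M],\qquad z_\tau=B_\tau z,\qquad B_\tau=(I+\tau M)^{1/2},$$
for $|\tau|\le1/2$. For symmetric $A$, the matrix $B_\tau AB_\tau-A$ has trace $\tau\operatorname{tr}(AM)$ and Frobenius norm at most $C|\tau|\,\|A\|_{op}$. By (6) and (B),
$$\sup_{\mathcal K}\big|Q(V;z_\tau)-Q(V;z)-\tau\sqrt\nu\,s(V)\big|\le Y_\tau,\qquad \mathrm EY_\tau\le C|\tau|.$$
Let $\tau>0$ and $V,V'\in\mathcal N_b(z)$. Bound $\psi(z_\tau)$ by $Q(V';z_\tau)$ and $\psi(z_{-\tau})$ by $Q(V;z_{-\tau})$. Adding the two bounds gives
$$\tau\sqrt\nu\,\{s(V)-s(V')\}\le2\psi(z)-\psi(z_\tau)-\psi(z_{-\tau})+2b+Y_\tau+Y_{-\tau}. \tag{8}$$

Let $L_\tau$ be the density of $z_\tau$ relative to that of $z$. Then $\mathrm E L_\tau L_{\tau'}=\det(I-\tau\tau'M^2)^{-1/2}$, so
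$$\mathrm E(2-L_\tau-L_{-\tau})^2=2\det(I-\tau^2M^2)^{-1/2}+2\det(I+\tau^2M^2)^{-1/2}-4\le C\tau^4 .$$
By (7), $\operatorname{Var}\psi(z)\le C\nu$. The Cauchy–Schwarz inequality gives
$$\mathrm E\{2\psi(z)-\psi(z_\tau)-\psi(z_{-\tau})\}=\operatorname{Cov}\{\psi(z),\,2-L_\tau-L_{-\tau}\}\le C\tau^2\sqrt\nu .$$
Taking $\tau=\nu^{-1/4}$ in (8), the oscillation of $s$ over $\mathcal N_b(z)$ has mean at most $C(1+b)\nu^{-1/4}$.

Apply this to an orthonormal basis $M_1,\dots,M_k$ of $\{K'EK:E\in\mathcal E\}$, with corresponding functions $s_1,\dots,s_k$. For $\Delta=K'(V-V')K$,
$$\operatorname{tr}[\{\Gamma(V')-\Gamma(V)\}\Delta]=\operatorname{tr}\{\Gamma(V')\Delta\Gamma(V)\Delta\}\ge\|\Delta\|_F^2/C .$$
Expanding $\Delta$ in the basis gives $d(V,V')^2\le C\sum_j\{s_j(V)-s_j(V')\}^2$. This proves the claim.

*Step 3: Decoupling.* Fix $\delta>0$. Take a $\delta$-net $V_1,\dots,V_r$ of $\mathcal K$, with $r$ bounded along the sequence. Let $U$ be the span of the vectors $K'u(V_i)$. Form $\tilde z$ by replacing the projection of $z$ on $U$ by an independent copy. Then $\tilde z$ has the law of $z$ and is independent of $T(V_1),\dots,T(V_r)$.

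The difference
$$Q(V;z)-Q(V;\tilde z)=(z-\tilde z)'\{\Gamma(V)-I\}(z+\tilde z)$$
is a centered Gaussian quadratic form of rank at most $2r$. By (6) and (B), its supremum over $\mathcal K$ is $O_p(1)$ in absolute value.

Let $\tilde V$ be the fit that the criterion returns from $\tilde z$. For large fixed $b$, both $\hat V$ and $\tilde V$ belong to $\mathcal N_b(\tilde z)$ with probability as close to one as we wish. Step 2 therefore gives $d(\hat V,\tilde V)\to0$ in probability.

Let $V_i$ be the net point nearest to $\tilde V$. Given $\tilde z$, the statistic $T(V_i)$ is centered normal. By Step 1 and (6), its variance is at most $F(\rho)+C\delta+o_p(1)$. With probability tending to one, $d(\hat V,V_i)\le2\delta$. By (B) and Markov's inequality, for each $\eta\in(0,\zeta)$,
$$\limsup P\{|T(\hat V)|>\zeta\}\le2\Phi\Big(-\frac{\zeta-\eta}{\sqrt{F(\rho)+C\delta}}\Big)+\frac{\epsilon(\delta)}{\eta},$$
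where $\epsilon(\delta)\to0$ as $\delta\to0$. Letting $\delta\to0$ and then $\eta\to0$ proves (5).

*Step 4: Sharpness.* For $\rho=0$, Theorem 1 shows that the error rate tends to $\alpha$. For $0<\rho\le\infty$, take the example of Section 2.2 with $J,n\to\infty$. The candidates are the models with and without the random intercept. Fix $G>1$ with $f(G)<\rho$, and let $\sigma^2=1$ and the intercept variance be $(G-1)/n$. Then
$$D(I)-D(V_0)=(G-1)\chi^2_{J-1}-J\log G+O(1)=\nu f(G)+o_p(\nu).$$
By Lemma 2, $D(V_0)-\inf D=O_p(1)$. The random intercept is therefore dropped with probability tending to one. The residual variance estimate tends to 1, so $\gamma_+(\hat V)\to G$ and $T(\hat V)\to N(0,G)$. Now let $f(G)\uparrow\rho$. ∎

### 3.5 Summary

For fixed $k$ and $p$, and $\nu\to\infty$, selection is harmless in every design when $\lambda=o(\nu)$. When $\lambda/\nu\to\rho>0$, multiplying standard errors by $\sqrt{F(\rho)}$ restores asymptotic validity in every design, and no smaller factor does.

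Selection also has little to offer a valid test. Consider a one-sided test with critical value $\zeta_1$ and standardized effect $\mu$. Even with $V_0$ known, no test of that level has power above $\Phi(\mu-\zeta_1)$. The Wald statistic of the maximal model is $(\xi+\mu+\delta)/\sqrt v$. The proof of Theorem 1, with $\lambda=0$, shows that its power is within $C(1+|\zeta_1|)\sqrt{k\kappa/\nu}$ of that bound.

In contrast to the selection of regression coefficients, consistency and uniform validity are compatible here. Let $k_m$ be the number of covariance parameters of candidate $m$.

**Corollary.** *Let $k$ and $p$ be fixed, $\nu\to\infty$, and $\mathrm{pen}(m)=k_m\lambda_0$, where $\lambda_0\to\infty$ and $\lambda_0=o(\nu)$. Then $T(\hat V)\to N(0,1)$ uniformly over $\mathcal V$. Suppose also that $V_0\in\mathcal V_{m_0}$, and that every other candidate with $k_m\le k_{m_0}$ satisfies $\inf_{\mathcal V_m}t(V)\gg\sqrt{\lambda_0/\nu}$. Then $P(\hat m=m_0)\to1$.*

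*Proof.* The first claim is Theorem 1. The criterion of $m_0$ is at most $D(V_0)+k_{m_0}\lambda_0$. By Lemma 2, simultaneously in $m$, the criterion of $m$ is at least
$$D(V_0)+\tfrac14\inf_{\mathcal V_m}R+k_m\lambda_0-O_p(1).$$
If $k_m>k_{m_0}$, the penalty excludes $m$. Otherwise Lemma 1 gives $\inf_{\mathcal V_m}R\gg\lambda_0$. ∎

In particular, the corollary applies to
$$\mathrm{BIC}_\nu=D+k_m\log\nu .$$

## 4 Nested and Cross-Classified Designs

### 4.1 The Value of the Effective Sample Size

Let the cells of a design be indexed by $h$ factors with $J_1,\dots,J_h\ge2$ levels. Each random term $l$ is attached to a nonempty set $A_l$ of factors and has $\prod_{i\in A_l}J_i$ units. The sets $\{1\},\{1,2\},\dots$ describe nesting, and $\{1\},\{2\}$ describe crossing. Let $H_l$ indicate which cells share a unit of term $l$, and let $J$ be the smallest number of units of any term. We call the design *regular* in either of the following cases.

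- **(a)** All cells have the same design: $V=I\otimes B_0+\sum_lH_l\otimes B_l$, with $B_0\succ0$ and $B_l\succeq0$. In this case put $\omega=1$.
- **(b)** Cell $i$ has its own $n_i\times q$ covariate matrix $Z_i$, with $n_i\ge2q$ and $nI\preceq Z_i'Z_i\preceq\omega nI$ for some $n>0$. Each term has random coefficients on these covariates, and the error covariance matrix is $\sigma^2I$.

Case (a) allows one observation per cell and correlated errors within cells. It includes counterbalanced subject-by-item designs, once subjects and items are grouped into complete blocks. Case (b) allows unequal cell sizes and varying covariates.

**Proposition.** *In a regular design, $\nu\ge c_hJ/\omega^2-2p$, where $c_h>0$ depends only on $h$. In any design, $\nu$ is at most the number of units of any random intercept whose variance is a free parameter.*

*Proof.* The upper bound follows from $\|E\|_V^2\le\operatorname{rank}(E)\,|E|_V^2$.

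For the lower bound, let $M=V^{-1/2}EV^{-1/2}$. Eliminating the fixed effects compresses $M$ to a subspace of codimension $p$, which lowers $\|M\|_F^2$ by at most $2p\|M\|_{op}^2$. We may therefore take $p=0$.

*Case (a).* Let $\mathcal A$ consist of the sets $A_l$ and the set of all factors, to which we assign $B_0$. Merge terms with the same set. Let $\Pi_S$, for $S\subset\{1,\dots,h\}$, be the analysis of variance projections, and put $w_A=\prod_{i\notin A}J_i$. Then
$$V=\sum_S\Pi_S\otimes V_S,\qquad V_S=\sum_{A\in\mathcal A,\ A\supset S}w_AB_A ,$$
and $E$ has a decomposition of the same form, with blocks $E_S$.

Put $e=\max_{A\in\mathcal A}|E_A|_{V_A}$. By Möbius inversion on $\mathcal A$, each $E_S$ is a linear combination of the $E_A$ with $A\in\mathcal A$ and $A\supset S$. The coefficients are bounded in terms of $h$. For these sets $V_A\preceq V_S$, so $|E|_V\le C_he$. For $A\in\mathcal A$, the rank of $\Pi_A$ is $\prod_{i\in A}(J_i-1)\ge2^{-h}J$. Hence $\|E\|_V^2\ge2^{-h}Je^2$, as required.

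*Case (b).* Replace the data of each cell by its least squares coefficients and its orthonormal residual contrasts. Then
$$V=\operatorname{diag}(V^{(1)},\sigma^2I_r),\qquad V^{(1)}=\sum_lH_l\otimes\Psi_l+\sigma^2\Omega,$$
where $\Omega$ is block diagonal with blocks $(Z_i'Z_i)^{-1}$. Likewise $E=\operatorname{diag}(E_1+s\Omega,\,sI_r)$, where $E_1$ is the part due to the random terms. Because $n_i\ge2q$, the number $r$ is at least the order of $V^{(1)}$, and so $r\ge J$.

Put $b=|s|/\sigma^2$. Then $\|s\Omega\|_{V^{(1)}}\le b\sqrt r\le\|E\|_V$, so $\|E_1\|_{V^{(1)}}\le2\|E\|_V$. The matrix $V^\circ=\sum_lH_l\otimes\Psi_l+\sigma^2I/n$ falls under case (a) and satisfies $V^\circ/\omega\preceq V^{(1)}\preceq V^\circ$. Therefore
$$|E|_V\le|E_1|_{V^{(1)}}+b\le\frac{C_h\,\omega}{\sqrt J}\,\|E_1\|_{V^{(1)}}+\frac{\|E\|_V}{\sqrt r}\le\frac{C_h'\,\omega}{\sqrt J}\,\|E\|_V .\qquad∎$$

### 4.2 Selection in the Presence of Nearly Redundant Random Effects

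We now show that the condition on the penalty is necessary. The failures occur at variances that are positive but close to zero.

Consider a sequence of designs with $N\to\infty$ and $p=o(N)$, in which the constant lies in the column space of $X$. Let $H$ indicate common membership in one of $J$ clusters. Assume that the cluster sizes satisfy $\bar n=N/J\ge2$ and $\max_jn_j\le\omega\bar n$, with $\omega$ fixed. Suppose that $\mathcal V$ contains $I+\theta H$ for all $\theta\ge0$, and that $\mathcal V_\emptyset=\{\sigma^2I:\sigma^2>0\}$ is a candidate. Let the contrast be the grand mean $\mathbf 1'X\beta/N$.

**Theorem 3.**

*(a) Suppose $J\to\infty$, $J=O(\nu)$, and $\kappa=o(J)$. Suppose every other candidate is penalized by at least $\lambda_0$ more than $\mathcal V_\emptyset$, where $\liminf\lambda_0/J>0$. Then*
$$\liminf\ \sup_{V_0\in\mathcal V}P\{|T(\hat V)|>\zeta\}>\alpha .$$

*(b) Suppose $J$ is bounded. Take any rule that selects $\mathcal V_\emptyset$ with probability tending to one when $y\sim N(0,I)$, and fit the selected model by ML or REML. Then the worst-case error rate tends to one.*

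*Proof.* Fix $g>0$, and let $\beta=0$ and $V_0=I+\theta H$ with $\theta=g/\max_jn_j$. The eigenvalues of $V_0$ lie in $[1,1+g]$, and at most $J$ of them exceed 1.

If $\mathcal V_\emptyset$ is selected, the statistic is $T=\mathbf 1'y/(\hat\sigma\sqrt N)$. The variable $\mathbf 1'y/\sqrt N$ is centered normal with variance
$$1+\theta\sum_jn_j^2/N\ge1+\theta\bar n .$$
Since $\operatorname{tr}V_0=N(1+\theta)$, we have $\hat\sigma^2\le1+\theta+o_p(1)$. Also $\theta\bar n\ge g/\omega$.

(a) Choose $g$ so that $\lambda_0\ge2gJ$ eventually. The log-determinant term of $D$ is zero at $I$ and nonnegative at $V_0$. Hence $D(I)-D(V_0)$ is stochastically at most $g\chi^2_J$. By Lemma 2, $D(V_0)-\inf D=O_p(\kappa)=o_p(J)$. So $\mathcal V_\emptyset$ is selected with probability tending to one. Finally,
$$\frac{1+\theta\bar n}{1+\theta}\ge1+\frac{g}{2\omega(1+g)},$$
so the error rate stays above $\alpha$.

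(b) We use the contiguity argument familiar from Leeb and Pötscher (2005). The laws $N(0,V_0)$ and $N(0,I)$ differ only in boundedly many coordinates, whose variances lie in $[1,1+g]$. They are therefore contiguous, and $\mathcal V_\emptyset$ is selected with probability tending to one under $V_0$ as well. Here $\theta\to0$, so the lower limit of the error rate is at least $2\Phi\{-\zeta/\sqrt{1+g/\omega}\}$. Let $g\to\infty$. ∎

### 4.3 Summary

Consider regular designs with $k$, $p$, $h$, and $\omega$ fixed, in which the term with the fewest units satisfies the assumptions of Section 4.2. If $J\to\infty$, a penalty of $\lambda_0$ per covariance parameter gives uniformly valid tests of all contrasts **if and only if $\lambda_0=o(J)$**. If $J$ stays bounded, no consistent rule gives uniformly valid Wald tests. Thus $\log J$ is both consistent and safe whenever any rule is. The penalty $\log N$ is safe only if $\log N=o(J)$.

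The two forms of $\mathrm{BIC}_E$ depart from this range in opposite directions. Consider adding a random slope to a random-intercept model with clusters of size $n$, for a within-cluster covariate that has a fixed effect and no interactions.

- The full-rank form charges $2\log J-\log n$. When $n>J^2$ this charge is negative, so a redundant slope is always kept.
- The rank-deficient form charges $2\log J+3\log n$. This is not $o(J)$ once $\log n$ is comparable with $J$.

## 5 Numerical Illustration

Table 1 evaluates the limit in Theorem 2 for a nominal level of .05.

**Table 1.** *Worst-case variance inflation and limiting Type I error rate*

| $\rho=\lambda/\nu$ | 0.01 | 0.05 | 0.10 | 0.25 | 0.50 | 1.00 |
|---|---|---|---|---|---|---|
| $F(\rho)$ | 1.15 | 1.35 | 1.52 | 1.88 | 2.36 | 3.15 |
| Error rate | .067 | .092 | .111 | .153 | .202 | .269 |

For small $\rho$, $F(\rho)=1+\sqrt{2\rho}+O(\rho)$. The excess error rate is therefore of order $\sqrt{\lambda/\nu}$ and vanishes slowly.

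The textbook example used by Cho et al. (2022) has 2,000 students in 100 classes. In a balanced random-intercept design of that size, $\nu=99$. For the decision to retain the random intercept, the penalties $2$, $\log J$, and $\log N$ give limiting rates of .075, .090, and .103. With the same number of students in 20 classes, the rates are .113, .129, and .184.

These figures are values of the limit formula and not simulation results. They ignore sampling variation in the selection decision, so they can overstate the finite-sample rates when $\nu$ is small.

## 6 Summary and Discussion

We asked which sample size a penalty for random effects must respect if the subsequent tests of fixed effects are to be valid. For every Gaussian linear mixed model, the effect of selection is controlled by the ratio of the penalty to the effective sample size $\nu$ in (2). The limiting worst case is an explicit function of that ratio, and the balanced two-level model attains it. No knowledge of the rank of a random effect covariance matrix is needed. In regular designs, $\nu$ is of the order of the smallest number of units at any level, however large the clusters are.

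The results give each side of the debate on maximal models a precise statement. Selection with a penalty of order $o(\nu)$ is asymptotically harmless, even when it is consistent. However, any power that a valid test gains over the maximal model is at most of order $\nu^{-1/2}$. For an analysis whose purpose is a test of a fixed effect, the case for selection therefore rests mainly on parsimony and computation.

The results have four limits.

1. They assume normality and a correct maximal model.
2. They hold the fixed effects constant during selection. Consistent selection among those remains subject to the negative results of Leeb and Pötscher (2005).
3. The quantity $\nu$ is a worst case over linear statistics, so a particular contrast may be safer than the bounds indicate.
4. Outside the setting of Theorem 3, we proved sharpness over the class of designs and not for each design separately.

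Contrast-specific bounds and generalized linear mixed models are left for future study.

## References

Barr, D. J., Levy, R., Scheepers, C., & Tily, H. J. (2013). Random effects structure for confirmatory hypothesis testing: Keep it maximal. *Journal of Memory and Language, 68*, 255–278.

Bozivich, H., Bancroft, T. A., & Hartley, H. O. (1956). Power of analysis of variance test procedures for certain incompletely specified models, I. *Annals of Mathematical Statistics, 27*, 1017–1043.

Cho, S.-J., Wu, H., & Naveiras, M. (2022). *The effective sample size in Bayesian information criterion for level-specific fixed and random effects selection in a two-level nested model.* arXiv:2206.11880.

Claeskens, G., Reluga, K., & Sperlich, S. (2021). *Post-selection inference for linear mixed model parameters using the conditional Akaike information criterion.* arXiv:2109.10975.

Delattre, M., Lavielle, M., & Poursat, M.-A. (2014). A note on BIC in mixed-effects models. *Electronic Journal of Statistics, 8*, 456–475.

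Ekvall, K. O., & Bottai, M. (2025). *Uniform inference in linear mixed models.* arXiv:2507.19633.

Gurka, M. J., Edwards, L. J., & Muller, K. E. (2011). Avoiding bias in mixed model inference for fixed effects. *Statistics in Medicine, 30*, 2696–2707.

Hjort, N. L., & Claeskens, G. (2003). Frequentist model average estimators. *Journal of the American Statistical Association, 98*, 879–899.

Jiang, J., Wand, M. P., & Ghosh, S. (2024). *Precise asymptotics for linear mixed models with crossed random effects.* arXiv:2409.05066.

Jones, R. H. (2011). Bayesian information criterion for longitudinal and clustered data. *Statistics in Medicine, 30*, 3050–3056.

Kackar, R. N., & Harville, D. A. (1984). Approximations for standard errors of estimators of fixed and random effects in mixed linear models. *Journal of the American Statistical Association, 79*, 853–862.

Kim, J., & Pollard, D. (1990). Cube root asymptotics. *Annals of Statistics, 18*, 191–219.

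Leeb, H., & Pötscher, B. M. (2005). Model selection and inference: Facts and fiction. *Econometric Theory, 21*, 21–59.

Lyu, Z., Sisson, S. A., & Welsh, A. H. (2024). *Increasing dimension asymptotics for two-way crossed mixed effect models.* arXiv:2401.06446.

Matuschek, H., Kliegl, R., Vasishth, S., Baayen, H., & Bates, D. (2017). Balancing Type I error and power in linear mixed models. *Journal of Memory and Language, 94*, 305–315.

Pauler, D. K. (1998). The Schwarz criterion and related methods for normal linear models. *Biometrika, 85*, 13–27.

Rügamer, D., Baumann, P. F. M., & Greven, S. (2022). Selective inference for additive and linear mixed models. *Computational Statistics & Data Analysis, 167*, 107350.

Satterthwaite, F. E. (1946). An approximate distribution of estimates of variance components. *Biometrics Bulletin, 2*, 110–114.

Schwarz, G. (1978). Estimating the dimension of a model. *Annals of Statistics, 6*, 461–464.

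van der Vaart, A. W., & Wellner, J. A. (1996). *Weak convergence and empirical processes.* New York, NY: Springer.

Wong, W. H., & Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Annals of Statistics, 23*, 339–362.
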